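\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Filaseta's theorem on lacunary polynomials]{A short proof of Filaseta's theorem\\ on lacunary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Filaseta gives conditions under which the non-reciprocal part of
$f_0(x)+f_1(x)x^n+\cdots+f_r(x)x^{rn}$ is not reducible for large $n$.
We give a short proof that uses only Ljunggren's identity, the box principle and
unique factorization. It requires fewer hypotheses and provides an explicit
bound for $n$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of
M.~Filaseta \cite{Fil} on the factorization of $F(x,x^n)$, where
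\begin{equation}\label{Fdef}
F(x,y)=\sum_{j=0}^{r}f_j(x)y^j\in\mathbb Z[x,y],
\qquad r\ge1,\quad f_0(0)\ne0,\quad f_r(x)\ne0,
\end{equation}
is fixed and $n$ is large. Throughout, $d$ is the degree of $F$ in $x$, and $N$ is
the sum of the squares of the integer coefficients of $F$.

For a non-zero $g\in\mathbb Z[x]$, put $\tilde g(x)=x^{\deg g}g(1/x)$, and call $g$
\emph{reciprocal} if $\tilde g=\pm g$. The \emph{non-reciprocal part} of $g$ is what
remains after dividing out, with multiplicity, all its reciprocal irreducible factors
in $\mathbb Z[x]$ with positive leading coefficient. It is therefore \emph{reducible}
exactly when $pq\mid g$ for some non-reciprocal irreducible polynomials $p$ and $q$,
possibly equal.

The study of non-reciprocal parts goes back to A.~Schinzel \cite{Sch67,Sch69}, who
built on an idea of W.~Ljunggren \cite{Lju}. For $r=1$, a new proof with a better bound
on $n$ was found by M.~Filaseta, K.~Ford and S.~Konyagin \cite{FFK}. Filaseta extended
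their method to all $r$ and obtained the following result \cite[Theorem~1.1]{Fil},
which he applied to trace fields of hyperbolic $3$-manifolds.

\begin{theorem}\label{main}
Let $F$ be as in \eqref{Fdef}, with $f_0,\dots,f_r$ having greatest common divisor $1$
in $\mathbb Z[x]$, and let $n$ be sufficiently large. Suppose that the following hold
for all integers $k$, $\ell$, $t$ with
\begin{equation}\label{range}
k\ge2d\qquad\text{and}\qquad 0\le t<\frac{k}{r(r+1)}.
\end{equation}
\begin{itemize}
\item[(i)] If $n=k\ell+t$, then $F(x,x^ty^\ell)$ is a power of $x$ times an
irreducible polynomial in $\mathbb Z[x,y]$.
\item[(ii)] If $n=k\ell-t$, then $x^{rt}F(x,x^{-t}y^\ell)$ is a power of $x$ times an
irreducible polynomial in $\mathbb Z[x,y]$.
\end{itemize}
Then the non-reciprocal part of $F(x,x^n)$ is not reducible.
\end{theorem}

The power of $x$ is allowed to be $x^0$. We will prove the theorem for all
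\begin{equation}\label{bound}
n>\max\big\{4^{N+1}d,\ r(r+1)\,16^{N}\big\}.
\end{equation}
The proof does not use (ii), and it uses (i) only for $0\le t<\ell\le4^N$.

Our plan is that of \cite{FFK} and \cite{Fil}. A factorization of $f(x)=F(x,x^n)$ yields
Ljunggren's identity $f(x)f(1/x)=w(x)w(1/x)$, in which $w$ has few terms. The box
principle then allows one to lift this identity to two variables. In those papers the
lift reverses a substitution $y=x^k$. One has to construct an integer $k$ modulo
which the exponents of four polynomials are all small, shift the residues, and then
determine what the lift of $f$ is. These steps take up most of Sections~3 and~4 of
\cite{Fil} (we follow the numbering of the arXiv version). Y.~Cao, X.-S.~Gao,
Q.-L.~Huang and J.~Nie \cite[Section~2.2]{CGHN} recently carried out the same steps
for a special family with $r=1$, with a more direct choice of $k$.

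We avoid these steps by reversing the substitution $y=1$ instead. We leave the exponents
of $x$ alone and replace $x^e$ by $x^ey^{\lambda(e)}$, where $\lambda(e)$ is the integer
nearest to $\ell e/n$ for a suitable small $\ell$. No modulus is needed, and the lift
of $f$ is seen at once to be $F(x,x^ny^\ell)$. Rounding of this kind is not itself new.
It is an intermediate step in the construction of $k$ in \cite{FFK} and \cite{Fil}, with
$\deg f$ in place of $n$, and it underlies the rectification of small sets in additive
number theory (see \cite{BLR}). The simplification comes from dividing by $n$ and using
the rounded values directly.

Section~\ref{prelim} collects some elementary facts. The lifting argument is in
Section~\ref{lift}, and Theorem~\ref{main} is deduced in Section~\ref{deduce}.
Section~\ref{appl}, which is not needed for the proof, improves the bound of \cite{FFK}.

\section{Preliminaries on factorization}\label{prelim}

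Let $R=\mathbb Z[x,x^{-1},y,y^{-1}]$. This ring is obtained from $\mathbb Z[x,y]$ by
inverting $x$ and $y$. Hence it has unique factorization, its units are the $\pm x^ay^b$,
and every irreducible polynomial in $\mathbb Z[x,y]$ other than $\pm x$ and $\pm y$ is
prime in $R$.

For $g\in R$, put $g^*=g(1/x,1/y)$. The map $g\mapsto g^*$ is a ring automorphism of
order $2$, and the constant term of $gg^*$ is the sum of the squares of the
coefficients of $g$.

If $g\in\mathbb Z[x]$ has $g(0)\ne0$ and divides $g^*$ in $\mathbb Z[x,x^{-1}]$, then $g$
is reciprocal. Indeed, applying $*$ shows that $g^*$ also divides $g$. Thus
$\tilde g=\pm x^ag$, and $a=0$ because $g$ and $\tilde g$ have non-zero constant terms.

The next lemma is known (see the proof of Theorem~2 in \cite{FFK}).

\begin{lemma}\label{split}
Let $f\in\mathbb Z[x]$ with $f(0)\ne0$. If the non-reciprocal part of $f$ is reducible,
then $f=uv$ with $u,v\in\mathbb Z[x]$ both non-reciprocal.
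\end{lemma}

\begin{proof}
On polynomials with non-zero constant term, $g\mapsto\tilde g$ is a multiplicative
involution. It therefore preserves irreducibility, and a reciprocal polynomial
divisible by one of $g$ and $\tilde g$ is divisible by both.

Let $pq\mid f$ with $p$ and $q$ irreducible and non-reciprocal. If $\tilde q\nmid f$, take
$u=p$. Then $v=f/p$ is divisible by $q$ but not by $\tilde q$. If $\tilde q\mid f$, take $u$
to be the highest power of $q$ dividing $f$. Then $u$ is divisible by $q$ but not by
$\tilde q$, while $v=f/u$ is divisible by $\tilde q$ but not by $q$. In both cases
neither $u$ nor $v$ is reciprocal.
\end{proof}

\section{Lifting from one variable to two}\label{lift}

\begin{theorem}\label{key}
Let $F$ be as in \eqref{Fdef}, and let $n>4^{N+1}d$ be an integer. If $F(x,x^ny^\ell)$ is
prime in $R$ for every integer $\ell$ with $1\le\ell\le4^N$, then the non-reciprocal part
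of $F(x,x^n)$ is not reducible.
\end{theorem}

\begin{proof}
Put $f=F(x,x^n)$. As $n>d$, distinct terms $x^iy^j$ of $F$ give distinct terms $x^{i+jn}$
of $f$. So $f(0)\ne0$, and the squares of the coefficients of $f$ sum to $N$.

Assume the conclusion is false, and write $f=uv$ as in Lemma~\ref{split}. Then $w=uv^*$
satisfies Ljunggren's identity
\begin{equation}\label{lj}
ff^*=ww^*.
\end{equation}
Comparing constant terms, we see that the squares of the coefficients of $w$ also sum to
$N$. Hence $w$ has $m\le N$ non-zero terms, say with exponents $e_1,\dots,e_m$.

Divide $[0,1)^m$ into $4^m$ half-open cubes of side $1/4$. Two of the points
$(he_1/n,\dots,he_m/n)$ modulo $1$, for $h=0,1,\dots,4^m$, lie in the same cube. Let $\ell$
be the positive difference of the two values of $h$, so that $1\le\ell\le4^N$. For
$e\in\mathbb Z$, let $\lambda(e)=\lfloor\ell e/n+1/2\rfloor$, and call $e$ \emph{good} if
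\[
|\ell e/n-\lambda(e)|<1/4.
\]
The exponents of $w$ are good by the choice of $\ell$. The exponents $i+jn$ of $f$ are
also good, with $\lambda(i+jn)=j\ell$, because $0\le\ell i/n\le4^Nd/n<1/4$.

Define an additive map $T:\mathbb Z[x,x^{-1}]\to R$ by $T(x^e)=x^ey^{\lambda(e)}$. We have
just seen that
\[
T(f)=F(x,x^ny^\ell).
\]
If $e$ and $e'$ are good, then $\ell(e-e')/n$ is at distance less than $1/2$ from the
integer $\lambda(e)-\lambda(e')$, so $\lambda(e-e')=\lambda(e)-\lambda(e')$. Consequently,
any $g=\sum c_ex^e$ whose exponents are all good satisfies
\[
T(gg^*)=\sum_{e,e'}c_ec_{e'}\,x^{e-e'}y^{\lambda(e)-\lambda(e')}=T(g)\,T(g)^*.
\]
Applying $T$ to \eqref{lj} now gives
\[
T(f)\,T(f)^*=T(w)\,T(w)^*.
\]

By hypothesis $T(f)$ is prime in $R$, so it divides $T(w)$ or $T(w)^*$. Setting $y=1$, we
find that $f=uv$ divides $w=uv^*$ or $w^*=u^*v$ in $\mathbb Z[x,x^{-1}]$. Thus $v\mid v^*$
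or $u\mid u^*$. As $u(0)v(0)\ne0$, it follows that $v$ or $u$ is reciprocal, a
contradiction.
\end{proof}

\section{Deduction of Theorem~\ref{main}}\label{deduce}

Let $n$ satisfy \eqref{bound}, and let $1\le\ell\le4^N$. Write $n=k\ell+t$ with
$0\le t<\ell$. Then
\[
k\ge\lfloor n/4^N\rfloor\ge\max\{4d,\ r(r+1)4^N\}
\qquad\text{and}\qquad
t<4^N\le\frac{k}{r(r+1)},
\]
so \eqref{range} holds. By (i), $F(x,x^ty^\ell)$ is a power of $x$ times an irreducible
polynomial. That polynomial is not a monomial, since $f_0$ and $f_r$ are non-zero. Hence
$F(x,x^ty^\ell)$ is prime in $R$. The automorphism of $R$ that fixes $x$ and sends $y$ to
$x^ky$ carries it to $F(x,x^ny^\ell)$, which is therefore prime as well.
Theorem~\ref{key} now applies, and Theorem~\ref{main} follows. \qed

\section{An application}\label{appl}

For $r=1$, the hypothesis of Theorem~\ref{key} can be checked with Capelli's theorem
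\cite[Section~2.1]{SchBook}: if $K$ is a field, $a\in K$, and $y^\ell-a$ is reducible in
$K[y]$, then either $a=b^p$ with $b\in K$ and $p$ a prime dividing $\ell$, or $4\mid\ell$
and $a=-4b^4$ with $b\in K$.

\begin{corollary}\label{cor}
Let $F=f_0(x)+f_1(x)y$, where $f_0$ and $f_1$ have greatest common divisor $1$ in
$\mathbb Z[x]$ and $f_0(0)f_1(0)\ne0$. If $n>4^{N+1}d$ and the non-reciprocal part of
$f_0(x)+f_1(x)x^n$ is reducible, then either $-f_0/f_1$ is a $p$th power in $\mathbb Q(x)$
for some prime $p\mid n$, or $4\mid n$ and $f_0/f_1$ is $4$ times a fourth power in
$\mathbb Q(x)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{key}, the polynomial $f_0+f_1x^ny^\ell$ is reducible in $\mathbb Z[x,y]$
for some $\ell\ge1$. Since $f_0$ and $f_1x^n$ are coprime in $\mathbb Z[x]$, it is reducible
in $\mathbb Q(x)[y]$. By Capelli's theorem, $a=-f_0/(f_1x^n)$ has the form $b^p$ or $-4b^4$
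with $b\in\mathbb Q(x)$. As $a$ has order $-n$ at $x=0$, we get $p\mid n$ or $4\mid n$,
respectively. Multiplying $a$ by $x^n$ gives the result.
\end{proof}

This is the theorem of Schinzel treated in \cite{FFK}, where the bound on $n$ exceeds
$2\cdot5^{2N-2}d$ for $d\ge1$. Under an additional robustness hypothesis on $f_0$ and
$f_1$, W.~Sawin, M.~Shusterman and M.~Stoll \cite{SSS} obtained a smaller bound, of order
$2^Nd$, which was improved further in \cite{FLPS}. Corollary~\ref{cor} does not require
that hypothesis.

\end{document}
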